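# The Segment Number: Tight Inapproximability and a Separation from the Arc Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The segment number of a planar graph is the least number of line segments that make up a crossing-free straight-line drawing of the graph. It is $\exists\mathbb R$-complete to compute, and constant-factor approximations are known for a few graph classes. We determine its approximability up to a factor $n^\varepsilon$. For every $\varepsilon>0$, it is $\exists\mathbb R$-hard, and hence NP-hard, to distinguish $n$-vertex planar graphs that can be drawn with $n^{1/2+\varepsilon}$ segments from those that need $n^{1-\varepsilon}$. This holds for triconnected graphs of bounded degree, and even if bends, crossings, and further dimensions are allowed. A simple $O(\sqrt n)$-approximation shows that the exponent is optimal.

We also give a constant-factor approximation for every class of planar graphs of bounded treewidth. Finally, we show that the segment number can exceed the arc number by a factor of $\Omega(n^{1/3})$. Goeßmann et al. had asked whether this factor is at most 3.

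## 1 Introduction

One way to judge a graph drawing is to count the strokes it is made of. Schulz [20] called this count the *visual complexity* of the drawing. For straight strokes it was first studied by Dujmović, Eppstein, Suderman, and Wood [5]. In a *straight-line drawing*, the vertices are distinct points, and the edges are line segments with no vertex in their interior. A *segment* is an inclusion-maximal path whose edges lie on one line. The *segment number* $\operatorname{seg}(G)$ is the least number of segments in a crossing-free straight-line drawing of $G$ in the plane. The *arc number* $\operatorname{arc}(G)$ is defined in the same way with circular arcs.

*Previous work.* Dujmović et al. [5] constructed triangulations with segment number $O(\sqrt n)$ and others with segment number $2n-O(1)$. Drawings with the fewest segments can be computed for trees [5], triconnected cubic planar graphs [17], and cacti [10]. Goeßmann et al. [10] proved linear lower bounds for all maximal outerplanar graphs, 2-trees, and planar 3-trees, and thereby obtained constant-factor approximations for these classes.

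Durocher et al. [6] showed that minimizing segments is NP-hard for plane graphs. Okamoto et al. [18] proved $\exists\mathbb R$-completeness, also for variants with bends, with crossings, and in 3D. Cornelsen et al. [3] gave parameterized algorithms. We know of no earlier inapproximability result for the segment number.

*Other related work.* Deciding whether a pseudoline arrangement is stretchable is $\exists\mathbb R$-complete by the work of Mnëv [16] and Shor [21]. Eppstein et al. [8] showed that drawing $\nu$ pseudolines takes $\Theta(\nu^2)$ bends in the worst case. Their lower bound uses many disjoint copies of a fixed non-stretchable arrangement. Recently, Stade [22] proved a PCP theorem for $\exists\mathbb R$, and Dorfer et al. [4] studied hardness of approximation for order types and stretchability. We use neither work, and we have not compared the statements of [4] with our Theorem 2 in detail.

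| Quantity | Lower bound | Upper bound |
|---|---|---|
| approximation factor, planar graphs | $n^{1/2-\varepsilon}$ (T1) | $O(\sqrt n)$ (T3) |
| approximation factor, planar graphs of treewidth $t$ | | $O(t^4)$ (T3) |
| maximum of $\operatorname{seg}/\operatorname{arc}$ | $\Omega(n^{1/3})$ (T4), previously 3 [10] | $O(\sqrt n)$ (T4) |

**Table 1.** Our results, with the numbers of the theorems (T). The first lower bound assumes $\mathrm P\ne\exists\mathbb R$.

*Contribution and outline.* Let $\operatorname{seg}^*(G)$ be the least number of segments in a straight-line drawing of a subdivision of $G$, in any dimension and with crossings allowed. For planar $G$, the variants of Okamoto et al. lie between $\operatorname{seg}^*(G)$ and $\operatorname{seg}(G)$. Our main result covers all of them.

**Theorem 1.** *For every $\varepsilon>0$, it is $\exists\mathbb R$-hard to distinguish $n$-vertex triconnected planar graphs $G$ with $\operatorname{seg}(G)\le n^{1/2+\varepsilon}$ from those with $\operatorname{seg}^*(G)\ge n^{1-\varepsilon}$. The maximum degree can be bounded by an absolute constant.*

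In Section 2 we prepare a suitable system of equations. In Section 3 we turn it into a pseudoline arrangement that is either stretchable or needs almost quadratically many bends. We deduce Theorem 1 in Section 4. The other results of Table 1 are stated in Section 5; they are marked with "$\star$" and proved in the appendix.

*Notation and terminology.* We write $[k]=\{1,\dots,k\}$. Pseudoline arrangements live in the real projective plane $\mathbb{RP}^2$ and need not be simple. Their crossing points are called *vertices*. An arrangement is *stretchable* if it is isomorphic to an arrangement of lines.

We reduce from the following standard $\exists\mathbb R$-complete problem (see [15]): given a system $\Phi$ of equations of the forms $\xi_i=1$, $\xi_i+\xi_j=\xi_l$, and $\xi_i\xi_j=\xi_l$ in unknowns $\xi_1,\dots,\xi_k$, decide whether it has a real solution. We assume that every unknown and at least one product occur in $\Phi$.

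## 2 Equations with Predictable Signs

*Overview.* The lines of our arrangement will depend on a solution of $\Phi$. The reduction must write down the order of all their crossings without knowing a solution. We therefore rewrite $\Phi$ so that any 30 variables reveal essentially nothing about the solution. The tools, additive secret sharing and pairwise masks, are borrowed from cryptography [2, 11].

A *system* $\Sigma$ in $u_0,\dots,u_m$ consists of *additions* $u_p+u_q=u_r$ and *multiplications* $u_0u_r=u_pu_q$, where $p,q,r\ge1$. In a multiplication, we call $u_p$ the *multiplier*. We also use *offsets* $o_0,o_1,\dots$, which occur in no equation. By *variables* we mean $u_1,\dots,u_m$ and the offsets. Every *assignment* of real values to variables also sets $u_0=1$.

Let $\tau\in[0,1]$ and $\delta\in(0,1)$. An assignment to a set $V$ of variables is *admissible* if it satisfies every equation whose variables lie in $V$ and if, within $V$,

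- every $u_p$ satisfies $0<|u_p|<m+1$,
- every multiplier $t$ satisfies $|t-\tau|<\delta$, and
- every offset $o$ satisfies $|o|<\delta$.

**Lemma 1.** *From $\Phi$ we can compute in polynomial time a system $\Sigma$ with the following property.*

**(S1)** *If $\Sigma$ has a real solution in which all of $u_0,\dots,u_m$ are nonzero, then $\Phi$ is solvable.*

*Suppose that we are then given rationals $\tau,\delta$ and a list $\mathcal P$ of rational polynomials of bounded degree, each in at most 30 variables. We can compute in polynomial time signs $\sigma(P)\in\{-,0,+\}$, for $P\in\mathcal P$, with the following properties.*

**(S2)** *Every set $V$ of at most 30 variables has an admissible assignment under which each $P\in\mathcal P$ with variables in $V$ has sign $\sigma(P)$. This remains true if the offsets are changed slightly.*

**(S3)** *If $\Phi$ is solvable, then there is an admissible assignment to all variables under which each $P\in\mathcal P$ has sign $\sigma(P)$.*

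*Proof.* **The system.** Homogenize $\Phi$, with unknowns $z_0,\dots,z_k$ and $\xi_i=z_i/z_0$. Add the equation $z_0-\theta=0$, where $\theta$ is a new unknown. Substitute
$$z_i=s_{i,1}-s_{i,2}+\dots+s_{i,61}-s_{i,62},$$
and call the $s_{i,j}$ *shares*. After expanding without collecting terms, each equation reads $\pm\pi_1\pm\dots\pm\pi_L=0$ with $L\ge62$. Each term is $\theta$, a share, or a product of two shares.

Create an *agent* for each term. The $L$ agents of an equation form a complete graph. We orient its edges arbitrarily and give each edge a *flow* variable. The *balance* of an agent is its signed term plus its inflow minus its outflow.

The equations of $\Sigma$ say that all balances vanish. If the term of an agent is a product $ss'$, the agent gets a new variable $\pi$ and the multiplication $u_0\pi=ss'$. Now the balance of each agent is a signed sum $\pm v_1\pm\dots\pm v_L$ of variables. The agent gets new variables $w_1,\dots,w_L$ and the equations $w_{j+1}=w_j\pm v_j$, with indices modulo $L$. Each of these is an addition. Thus $u_1,\dots,u_m$ are $\theta$, the shares, the flows, the products $\pi$, and the partial sums $w_j$.

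For (S1), scale the solution so that $u_0=1$. Summing the balances in each complete graph shows that $z$ solves the homogenized equations. Moreover, $z_0=\theta\ne0$.

**Global solutions.** Fix a spanning star in each complete graph. Let the vector $\rho$ list values for the shares $s_{i,j}$ with $j<62$, the flows outside the stars, each agent's $w_1$, and the offsets.

Given $\rho$ and $z$, define an assignment $u(\rho,z)$ as follows. Choose the last shares so that the alternating sums equal $z$, put $\theta=z_0$, and compute the products. Choose the flows in the stars so that the leaves are balanced, and compute $w_2,\dots,w_L$.

This is a polynomial map of degree at most 2. It solves $\Sigma$ whenever $z$ solves the homogenized equations, in particular for $z=0$. Conversely, every assignment that solves $\Sigma$ and has $z=0$ is of the form $u(\rho,0)$.

Let $\rho^*$ have all shares equal to $\tau$ and all other entries equal to 0. In $u(\rho^*,0)$ the last shares also equal $\tau$. All terms and flows have absolute value at most 1, so all variables have absolute value at most $m$.

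**Local solutions.** An agent *sees* the variables in its equations. For each of $u_1,\dots,u_m$, choose an agent that sees it as its *owner*. Let $V$ be a set of at most 30 variables, and let $I$ be the set of their owners. Let $\overline V$ consist of $V$, $\theta$, and all variables seen by $I$. Let $Y_V$ be the set of assignments to $\overline V$ that satisfy the equations of the agents in $I$.

For each agent in $I$, pick an edge to an agent outside $I$, and solve the balance for the flow on this edge. This parametrizes $Y_V$ by polynomials of degree at most 2. The *free coordinates* are $\theta$ and, within $\overline V$, the shares, the offsets, the other flows, and the variables $w_1$. No variable vanishes identically on $Y_V$.

We claim that every point of $Y_V$ with $\theta=0$ is the restriction of some $u(\rho,0)$. The agents in $I$ see at most 60 shares, so we can choose the other shares such that $z=0$. Then the signed terms of each equation sum to zero. The agents in $I$ are already balanced. The other agents of an equation form a connected graph, and their imbalances sum to zero, so flows between them can balance them all. Filling in their partial sums proves the claim.

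**The signs.** We may assume that $\mathcal P$ contains $u_1,\dots,u_m$. Let $P\in\mathcal P$ have the variable set $V(P)$, and express $P$ in the free coordinates of $Y_{V(P)}$. If the result is the zero polynomial, put $\sigma(P)=0$. Otherwise write it as $\theta^jP'$, where $\theta$ does not divide $P'$. By the claim, $P'(u(\rho,0))$ is a nonzero polynomial in $\rho$.

Choose a rational $\rho^\circ$ at which none of these polynomials vanishes, and such that $u(\rho^\circ,0)$ and $u(\rho^*,0)$ differ by less than $\delta$ in each coordinate. This takes polynomial time: the polynomials have bounded degree, so we can expand them and fix the coordinates one by one, and in each step each polynomial excludes only a bounded number of values. Let $\sigma(P)$ be the sign of $P'(u(\rho^\circ,0))$.

In both cases, $P$ has sign $\sigma(P)$ at all points of $Y_{V(P)}$ that have $\theta>0$ and are sufficiently close to the restriction of $u(\rho^\circ,0)$. Note that $\sigma(u_p)\neq0$ for all $p\in[m]$.

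For (S2), take the point of $Y_V$ whose free coordinates are those of $u(\rho^\circ,0)$, except that $\theta$ is small and positive. If $V(P)\subseteq V$, this point restricts to a point of $Y_{V(P)}$, so $P$ has the required sign. Every equation of $\Sigma$ contains a variable that only the agent of this equation sees. Hence every equation with variables in $V$ belongs to an agent in $I$ and is satisfied. The bounds in the definition of admissibility hold by the choice of $\rho^\circ$. Small changes of the offsets affect none of this.

For (S3), let $\xi$ solve $\Phi$. Take $u(\rho^\circ,z)$, where $z$ is a sufficiently small positive multiple of $(1,\xi_1,\dots,\xi_k)$. ∎

## 3 Pseudoline Arrangements

*Overview.* We divide a square into $N\times N$ cells and encode all of $\Sigma$ in each cell, in the tradition of von Staudt and Mnëv. The difficulty is to use only $N^{1+\varepsilon}$ lines in total, so that a typical line serves almost $N$ cells.

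A multiplication requires lines of an unknown slope $t$. Such lines can be shared if the gadgets have coordinates of the form $\sum_i a_it^i$ with small integers $a_i$. Point sets of this kind go back at least to Elekes and Erdős [7]. Different multipliers, however, need different point sets. We therefore keep all multipliers close to $1/M$, so that all these sets are close to the same grid, written in base $M$. We then pass from one set to the next by changing the value of one digit position at a time.

*Frames.* All our gadgets are copies of $Q=\{-2,\dots,2\}^2$. Let $T$ be the finite set of integer triples $(c,d,e)$ such that $\gcd(c,d)=1$ and the line $ci+dj=e$ contains at least two points $(i,j)\in Q$. For these triples, $|c|,|d|\le4$.

**Lemma 2.** *Let $\varphi\colon Q\to\mathbb{RP}^2$ be such that three points are collinear if and only if their images are. Then there are independent linear forms $X,Y,Z$ on $\mathbb R^3$ such that, for $i,j\in\{-1,0,1\}$, the point $\varphi(i,j)$ is given by $X=iZ$ and $Y=jZ$.*

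*Proof.* Consider the triangles $(-1,-1),(0,0),(-1,1)$ and $(0,-1),(2,0),(2,1)$. Their corresponding sides meet in the collinear points $(-2,-2),(2,-2),(-1,-2)$ of $Q$. By the converse of Desargues' theorem, the images of the rows $j=-1,0,1$ have a common point. By symmetry, so do the images of the three middle columns.

The first common point lies on none of these columns, and the second lies on none of these rows. So the line through the two points avoids the images of the nine middle points, and we send it to infinity. In suitable affine coordinates, we then have $\varphi(i,j)=(x_i,y_j)$ with $x_{\pm1}=y_{\pm1}=\pm1$. Since $\varphi(0,0)$ lies on both diagonals, $x_0=y_0=0$. ∎

*Construction.* Let $\Sigma$ be the system of Lemma 1. Fix a constant $D\ge16$. For a large integer $M$, chosen below, put
$$N=M^D,\qquad \tau=\frac1M,\qquad \delta=\frac1{4D^2MN},\qquad \eta=\frac1{8(m+1)N}.$$

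Let $t_1,\dots,t_J$ be the multipliers, listed once for each multiplication, and write $g(t)=(t,t^2,\dots,t^D)$. We define a sequence $g_0,\dots,g_\Lambda$ of vectors of monomials. It starts with $g(t_1),g(t_1)$. We then change one entry at a time until we reach $g(t_2)$, repeat $g(t_2)$, and continue in this way up to $g(t_J),g(t_J)$. Thus $\Lambda\le(D+1)J$, and the following holds.

- **(G1)** Consecutive vectors differ in at most one entry, and together they involve at most two multipliers.
- **(G2)** Each multiplication has its own index $\ell$ with $g_{\ell-1}=g_\ell=g(t)$, where $t$ is its multiplier.

For a digit vector $a\in\{0,\dots,M-1\}^D$, let
$$\hat a=\sum_{i=1}^Da_iM^{-i}\qquad\text{and}\qquad\gamma_\ell(a)=o_\ell+\langle a,g_\ell\rangle .$$
The *walls* are the lines $x=(i-\frac12)/N$ and $y=(i-\frac12)/N$ for $0\le i\le N$. They bound $N^2$ open square *cells*. Cell $(a,b)$ is the one with center $(\hat a,\hat b)$.

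In cell $(a,b)$, *bus* $\ell$ consists of the lines
$$x=\gamma_\ell(a)+j\eta u_p\quad(\ell\text{ even}),\qquad\text{or}\qquad y=\gamma_\ell(b)+j\eta u_p\quad(\ell\text{ odd}),$$
for $0\le p\le m$ and $j\in\{-1,0,1\}$. Its *axis* is the line with $j=0$. For $\ell\in[\Lambda]$, *junction* $\ell$ is the point $(\alpha,\beta)$ where the axes of buses $\ell-1$ and $\ell$ meet. The *frame of type $(p,q)$* at this junction consists of the points $(\alpha+i\eta u_p,\ \beta+j\eta u_q)$ with $(i,j)\in Q$.

Our *formal lines* are the walls, the line at infinity, and the following lines for each junction of each cell. First, we take
$$c(x-\alpha)+d(y-\beta)=e\eta u_p\qquad\text{for }(c,d,e)\in T,\ 0\le p\le m.\tag{1}$$
These are the lines spanned by the frames of type $(p,p)$, and they include the buses. Second, if the junction belongs by (G2) to the multiplication $u_0u_r=u_pu_q$, with $t=u_p$, we take
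$$ct(x-\alpha)+d(y-\beta)=e\eta u\qquad\text{for }(c,d,e)\in T,\ u\in\{u_p,u_r\}.\tag{2}$$
When the multiplication holds, these are the lines spanned by the frames of types $(0,p)$ and $(q,r)$. From now on, we consider only the frames just mentioned.

Under an admissible assignment, $|\gamma_\ell(a)-\hat a|\le\delta MD^2=1/(4N)$ and $|2\eta u_p|<1/(4N)$. So every frame consists of 25 distinct points inside its cell.

We regard a formal line as its triple of coefficients. These are polynomials of degree at most $D+1$. By (G1), they involve at most five variables: two offsets, two multipliers, and one more.

**Lemma 3.** *There is an $M_0$, polynomial in the size of $\Phi$, such that for $M\ge M_0$ there are at most $M^{D+2}$ distinct formal lines.*

*Proof.* Fix $\ell$, $(c,d,e)$, and $p$. Line (1) depends on the cell only through $c\alpha+d\beta$. Apart from the fixed offset terms, this is an integer combination of the entries of $g_{\ell-1}$ and $g_\ell$. By (G1), it is described by $D+1$ integers of absolute value less than $8M$.

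Likewise, line (2) depends on the cell only through $ct\alpha+d\beta$. By (G2), apart from the offset terms, this is such a combination of $t,\dots,t^{D+1}$. So there are at most $\Lambda(m+3)|T|(16M)^{D+1}+2N+3$ formal lines. ∎

We let $M$ be the maximum of $M_0$ and a sufficiently large constant.

*The arrangement.* Apply Lemma 1 to the determinants of all triples of formal lines, and put
$$\chi(\lambda,\lambda',\lambda'')=\sigma\bigl(\det(\lambda,\lambda',\lambda'')\bigr).$$
Any six formal lines involve at most 30 variables. By (S2), $\chi$ agrees on them with the determinant signs of six real vectors. The walls show that $\chi$ is not identically zero, and each of the other axioms for a rank-3 chirotope involves at most six elements [1, Sect. 3.5]. Hence $\chi$ is a chirotope, whether or not $\Phi$ is solvable. It has no loops, because formal lines are nonzero vectors under admissible assignments.

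By the topological representation theorem [9], [1, Ch. 5 and 6], every loopless oriented matroid of rank 3 is represented by a pseudoline arrangement, which is unique up to isomorphism. Parallel elements are represented by the same pseudoline. Let $\mathcal A$ be the arrangement of $\chi$. It has $\nu\le M^{D+2}$ pseudolines, and the order of the vertices along each of them can be read from $\chi$ in polynomial time. Uniqueness, together with (S2) and (S3), gives the following.

- **(A1)** For every set $V$ of at most 30 variables, the formal lines with variables in $V$ form a subarrangement of $\mathcal A$ that is isomorphic to the line arrangement given by the assignment in (S2).
- **(A2)** If $\Phi$ is solvable, then $\mathcal A$ is stretchable.

The subarrangements in (A1) include the walls and the line at infinity. So $\mathcal A$ has $N^2$ disjoint cells. Moreover, any three frames at one junction appear in their cell exactly as they do under an admissible assignment.

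**Lemma 4.** *Every vertex of $\mathcal A$ that is not at infinity lies on at most $16|T|+2$ pseudolines.*

*Proof.* Fix formal lines $\lambda,\lambda'$ for two distinct pseudolines through the vertex, and let $\lambda''$ be any formal line through it. Apply (S2) to these three lines. Then $\lambda$ and $\lambda'$ meet in a finite point, and $\lambda''$ passes through it, even after small changes of the offsets. Changing one offset translates the lines that involve it. Hence $\lambda''$ involves only offsets that occur in $\lambda$ or $\lambda'$.

Every line (1) or (2) involves an offset. So $\lambda''$ is a wall, or it has one of at most eight junction indices. Each index contributes at most $2|T|$ formal directions. Two formal lines with the same direction coincide in $\mathcal A$ or meet at infinity. ∎

*Reading off a solution.* Call a cell *straightenable* if we can map the vertices inside it injectively to points of $\mathbb{RP}^2$, and the pseudolines through these vertices to lines, such that incidences are preserved and distinct pseudolines through the same such vertex get distinct lines.

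**Lemma 5.** *If some cell is straightenable, then $\Phi$ is solvable.*

*Proof.* We identify the vertices and pseudolines of this cell with their images. Every frame in the cell satisfies the hypothesis of Lemma 2.

Choose a linear form $F_\ell$ that defines the axis of bus $\ell$. By Lemma 2, applied to a frame of type $(p,p)$, the two other lines of this bus that belong to $u_p$ are $F_\ell=\pm U_{\ell,p}$ for $j=\pm1$. Here $U_{\ell,p}$ is a linear form that is linearly independent of $F_\ell$. It is uniquely determined by $F_\ell$ and these two lines.

Consider a frame of type $(p,q)$ at the junction of a vertical bus $\ell'$ and a horizontal bus $\ell''$. With the forms of Lemma 2, we have $F_{\ell'}=\mu'X$ and $F_{\ell''}=\mu''Y$ for nonzero reals $\mu',\mu''$. Hence $U_{\ell',p}=\mu'Z$ and $U_{\ell'',q}=\mu''Z$. With $\mu=\mu''/\mu'$, we obtain
$$U_{\ell'',q}=\mu\,U_{\ell',p},\qquad\text{and the diagonal }i=j\text{ is the line }F_{\ell''}=\mu F_{\ell'}.\tag{3}$$
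In particular, frames at one junction that share their diagonal have the same $\mu$.

All frames of type $(p,p)$ at a junction share the diagonal $x-\alpha=y-\beta$. We rescale $F_1,F_2,\dots$ in turn so that these frames have $\mu=1$. Then $U_p:=U_{\ell,p}$ does not depend on $\ell$. We show that the nonzero forms $U_0,\dots,U_m$ satisfy the equations of $\Sigma$.

Let $u_0u_r=u_pu_q$ be a multiplication. At its junction, the frames of types $(0,p)$ and $(q,r)$ share the diagonal $t(x-\alpha)=y-\beta$. By (3), $U_p=\mu U_0$ and $U_r=\mu U_q$ with the same $\mu$. Thus $U_0U_r=U_pU_q$.

Let $u_p+u_q=u_r$ be an addition. Take any junction, and let $F$ and $F'$ be the forms of its vertical and its horizontal axis. By (A1), the cell contains three distinct vertices whose positions relative to the junction are $\eta(u_p,u_q)$, $\eta(u_p,u_r)$, and $\eta(u_r,u_q)$. They lie on the following lines of the frames of types $(p,p)$, $(q,q)$, and $(r,r)$, respectively:
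$$\begin{array}{lll}
F=U_p,&F'=U_q,&F+F'=U_r;\\
F=U_p,&F'=U_r,&F'-F=U_q;\\
F=U_r,&F'=U_q,&F-F'=U_p.
\end{array}$$
So $U_p+U_q-U_r$ vanishes at all three vertices. They are not collinear, since the first is joined to the other two by distinct lines. Hence $U_p+U_q=U_r$.

Finally, evaluate the forms at a vector where none of them vanishes, and apply (S1). ∎

We obtain a gap version of the theorem of Mnëv and Shor. By [8], its exponent is optimal.

**Theorem 2.** *For every $\varepsilon>0$, it is $\exists\mathbb R$-hard to distinguish stretchable arrangements of $\nu$ pseudolines from those for which every isomorphic arrangement of polygonal curves has at least $\nu^{2-\varepsilon}$ bends.*

*Proof.* If $\Phi$ is solvable, use (A2). Otherwise, consider a polygonal drawing of $\mathcal A$. A pseudoline meets a cell in a connected set, so a cell without bends would be straightenable. By Lemma 5, there are at least $N^2\ge\nu^{2D/(D+2)}$ bends. Choose $D$ large enough. ∎

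## 4 Triconnected Planar Graphs

*From arrangements to graphs.* A *chord system* is a set of at least two simple curves that run through a disk and end at pairwise distinct points of its boundary. We require that any two of them meet at most once, that they cross if they meet, and that their union is connected. The *graph* of the system has the crossings and the endpoints as vertices. Its edges are the pieces of the curves and of the boundary.

**Observation 1.** *The graph of a chord system is triconnected.*

*Proof.* Delete two vertices. If both lie on the boundary, then the crossings still induce a connected graph, and every boundary vertex is adjacent to a crossing. Otherwise, the rest of the boundary is connected. Every remaining crossing is still joined to it, because the crossing had four paths to the boundary that are disjoint except for their start. ∎

Remove a thin neighborhood of the pseudoline at infinity from $\mathcal A$. Every other pseudoline crosses a wall, so we obtain a chord system. Let $G$ be its graph. By Lemma 4, the maximum degree of $G$ is bounded by an absolute constant. Its number $n$ of vertices satisfies
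$$M^{2D}=N^2\le n\le\nu^2\le M^{2D+4}.\tag{4}$$

*Lower bound.* In a drawing with crossings, the segments need not follow the pseudolines. To show that they mostly do, we use a theorem of Keszegh and Pálvölgyi [13, Thm. 3]: if any two of $k$ simple curves in the plane share at most one point, and no three share a point, then the curves have $O(k^{7/4})$ tangencies.

**Lemma 6.** *If $\Phi$ is not solvable, then $\operatorname{seg}^*(G)\ge M^{2D-30}/4$.*

*Proof.* Let $\Gamma$ be a straight-line drawing of a subdivision of $G$, possibly with crossings. After a generic projection, $\Gamma$ lies in the plane. Its segments partition the edges into paths, any two of which share at most one vertex. We view these paths as curves that run along $\mathcal A$.

Group the cells into $M^{2D-30}$ open *blocks* of $W\times W$ cells, where $W=M^{15}$. A pseudoline meets fewer than $2N/W$ blocks. On average, a block is therefore met by fewer than $2\nu W/N\le2M^{17}$ pseudolines. So at least half of the blocks are met by at most $k=4M^{17}$ pseudolines. It suffices to show that each of these blocks contains an end of a segment.

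Suppose that one of them does not. Inside it, the segments form simple curves with both ends on the boundary of the block. Each pseudoline supplies at most two such ends, so there are at most $k$ curves. Call a vertex *twisted* if some curve changes its pseudoline there.

We redraw the curves in a small disk around each vertex, so that no three share a point and every twisted vertex yields a tangency. The curves through the vertex pair up points on the boundary of the disk, and we put these points in general position. If the vertex is not twisted, we join each pair by a straight chord.

If the vertex is twisted, then some two pairs do not alternate, since otherwise every point would be paired with the opposite one. Choose two such pairs that are not separated from each other by a third pair. Draw the two crossing diagonals of their four points, and let the two curves follow the diagonals and touch at the crossing. Join all other pairs by straight chords. Such a chord could meet one of the two touching curves twice only by separating the two chosen pairs. So any two curves still share at most one point.

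By the tangency bound, there are $O(k^{7/4})=O(M^{119/4})$ twisted vertices. For large $M$, this is less than $W^2=M^{30}$. Hence some cell contains no twisted vertex. In this cell, each pseudoline follows a single segment of $\Gamma$. Distinct pseudolines through a vertex lie on distinct lines, because edges do not overlap. So the cell is straightenable, contrary to Lemma 5. ∎

*Proof of Theorem 1.* For fixed $D$, the graph $G$ can be computed in polynomial time. Suppose that $\Phi$ is solvable. Stretch $\mathcal A$ using (A2), so that the pseudoline at infinity becomes the line at infinity. Cut the other lines at a large circle, and join consecutive endpoints by straight edges. By (4), this drawing shows that
$$\operatorname{seg}(G)\le3\nu\le3n^{1/2+1/D}.$$
If $\Phi$ is not solvable, then Lemma 6 and (4) give
$$\operatorname{seg}^*(G)\ge\tfrac14\,n^{(D-15)/(D+2)}.$$
Choose $D>17/\varepsilon$, and let $M$ be large enough to absorb the constant factors. ∎

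## 5 Further Results and Open Problems

Theorem 1 rules out a polynomial-time $n^{1/2-\varepsilon}$-approximation unless $\mathrm P=\exists\mathbb R$. The exponent $1/2$ is attained by an algorithm that aligns edges only at vertices of degree 2.

**Theorem 3 ($\star$).** *Given an $n$-vertex planar graph $G$ of treewidth $t$, we can compute in polynomial time a crossing-free straight-line drawing with $O(\min\{\sqrt n,t^4\})\cdot\operatorname{seg}(G)$ segments.*

A minor-closed class that excludes a planar graph has bounded treewidth [19]. Hence, unless $\mathrm P=\exists\mathbb R$, a minor-closed class of planar graphs admits a constant-factor approximation if and only if it is not the class of all planar graphs.

Lemma 2 also gives a negative answer to the question of Goeßmann et al. [10] whether $\operatorname{seg}(G)\le3\operatorname{arc}(G)$ always holds.

**Theorem 4 ($\star$).** *For infinitely many $n$, there is a triconnected planar $n$-vertex graph with arc number $O(\sqrt n)$ and segment number $\Omega(n^{5/6})$. Every planar $n$-vertex graph $G$ satisfies $\operatorname{seg}(G)=O(\sqrt n)\cdot\operatorname{arc}(G)$.*

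We close with three questions. Does Theorem 1 hold for the arc number? The main ingredient that we lack is a version of Lemma 2 for circles. Does it hold for triangulations, or for 4-regular graphs? And where between $n^{1/3}$ and $n^{1/2}$ does the largest ratio of segment number to arc number lie?

# Appendix

## A Approximation and Universal Lower Bounds

Consider the equivalence relation on the edges of $G$ that is generated by sharing a vertex of degree 2. We call its classes *threads*. Each thread is a path or a cycle. Let $\kappa\le3n$ be the number of threads.

The treewidth bound in the next lemma follows the idea of Krauthgamer et al. [14] for distance-preserving minors.

**Lemma 7.** *Let $G$ be a planar graph of treewidth $t$. A crossing-free drawing with at most $3\kappa$ segments can be computed in polynomial time. Moreover,*
$$\kappa\le\operatorname{seg}(G)^2,\qquad\kappa\le2\operatorname{arc}(G)^2,\qquad\kappa=O(t^4)\cdot\operatorname{seg}(G).$$

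*Proof.* Shorten every thread with more than three edges to three edges. The graph stays simple and planar. Draw it with straight edges, and reinsert the missing vertices. This uses at most $3\kappa$ segments.

Now take a drawing with $s$ segments. Cut each segment at the at most $s-1$ points that it shares with other segments. This gives at most $s^2$ pieces, and each lies in a single thread. So $\kappa\le s^2$. The bound for arcs follows in the same way, as two arcs share at most two points.

For the last bound, take a rooted binary tree decomposition of width $t$. Assign each edge to a node whose bag contains it. For each end of a segment, mark a node whose bag contains it. Then mark all lowest common ancestors of marked nodes. At most $4s$ nodes are marked, and $O(t^2s)$ edges are assigned to them. The unmarked nodes form $O(s)$ maximal subtrees, each adjacent to at most two marked nodes.

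Consider one such subtree. Let $H$ consist of the edges assigned to it, and let $B$ be the union of the adjacent marked bags. A vertex of $H$ outside $B$ has all its edges in $H$ and is not an end of a segment. So the maximal straight paths in $H$ have both ends in $B$, and there are $O(t^2)$ of them. Cutting them at $B$ and at their common points gives $O(t^4)$ pieces, each within one thread. ∎

*Proof of Theorem 3.* By Lemma 7, the ratio $3\kappa/\operatorname{seg}(G)$ is at most $3\sqrt\kappa=O(\sqrt n)$, and it is also $O(t^4)$. ∎

## B Segment Number versus Arc Number

We lay circular arcs over a lattice that Lemma 2 makes rigid. We count obstructions by rational tangent directions, in the manner of Jarník [12]. A related superlinear bound, for cutting curves into pseudo-segments, is due to Tamaki and Tokuyama [23].

*Proof of Theorem 4.* The second statement follows from Lemma 7, since $\operatorname{seg}(G)/\operatorname{arc}(G)\le3\sqrt{2\kappa}$.

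For the first statement, let $R$ be a large integer. Take all lines $cx+dy=e'$ that meet $[0,R]^2$, where $e'\in\mathbb Z$ and $(c,d,e)\in T$ for some $e$. There are $O(R)$ of them.

Let $f\colon[-R,2R]\to\mathbb R$ describe a circular arc with $f(0)=0$ whose slope decreases from $1/5$ to $1/10$. Then $-f''=\Theta(1/R)$. Add the arcs $y=f(x)+100j$ for all integers $j$ with $R/4\le100j\le R/2$. Restrict all curves to a disk of radius about $R$ that is concentric with the square and whose boundary avoids all crossings.

No line has a slope in $[1/10,1/5]$, so this is a chord system. Its graph $G$ is triconnected, has $n=\Theta(R^2)$ vertices, and satisfies $\operatorname{arc}(G)=O(R)$.

Let $\Gamma$ be a crossing-free straight-line drawing of $G$. By Whitney's theorem, $\Gamma$ has the same cyclic orders of edges as our construction, up to reflection. So all curves pass straight through every crossing at which no segment ends. In what follows, positions and distances refer to the construction.

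Let $p_1,p_2,p_3$ be collinear lattice points, ordered from left to right, with $x$-coordinates in $[R/4,3R/4]$. Suppose that $p_1$ and $p_3$ lie strictly above one of the arcs and $p_2$ lies strictly below it, each at vertical distance less than 1. Then we call the piece $\omega$ of this arc between the $x$-coordinates of $p_1$ and $p_3$ an *obstruction*.

**Claim.** *Some segment of $\Gamma$ ends at a vertex within distance 10 of $\omega$.*

Suppose not. Let $v$ be a corner of a closed unit lattice square that meets $\omega$. Lemma 2 applies to $v+Q$, so $\Gamma$ agrees with a projective map on $v+\{-1,0,1\}^2$. For adjacent corners, these sets share four points in general position. Hence the map is the same for all such corners. We apply its inverse to $\Gamma$.

Let $q_i$ be the vertex of $\omega$ on the vertical line through $p_i$. The points $p_i$ and $p_i\pm(0,1)$ are now drawn at their original positions. Projective maps preserve the cyclic order on a line, so $q_i$ is drawn in the same open vertical unit interval as in the construction. Thus, from left to right, $q_1,q_2,q_3$ are drawn below, above, and below the line $p_1p_3$. But they are collinear, since $\omega$ is drawn straight. This contradiction proves the claim.

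It remains to find many obstructions that are far apart. Put $K=\lfloor\mu R^{1/3}\rfloor$ for a small constant $\mu>0$, and put $w=\sqrt{R/K}$. Then $w/K\ge\mu^{-3/2}$ is large. The interval $f'([R/3,2R/3])$ does not depend on $R$. It therefore contains $\Omega(K^2)$ reduced fractions with denominators in $[K,2K]$.

Fix an arc and such a fraction, with denominator $k$. Let $x_0$ be the point at which $f'$ equals this fraction. The lattice lines of this slope are $1/k$ apart vertically, and the lattice points on each are $k$ apart horizontally. Take the lattice line that lies below the tangent at $x_0$ at a vertical distance in $(1/k,2/k]$.

Since $-f''=\Theta(1/R)$, the arc lies above this line over an interval of length $\Theta(w)$ around $x_0$. For small $\mu$, this length exceeds $k$, so the line has a lattice point $p_2$ strictly below the arc. Let $p_1$ and $p_3$ be its nearest lattice points on either side that lie strictly above the arc. All three points are within $O(w)$ of $x_0$ horizontally, and hence within $O(1/K)$ of the arc vertically. So they define an obstruction of length $O(w)$.

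Distinct fractions differ by at least $1/(4K^2)$. Their points $x_0$ are therefore $\Omega(R/K^2)=\Omega(w\cdot w/K)$ apart. For small $\mu$ and large $R$, the obstructions on one arc are thus more than 20 apart. So are obstructions on different arcs. By the claim, $\Gamma$ has $\Omega(RK^2)=\Omega(R^{5/3})=\Omega(n^{5/6})$ segments. ∎
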